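\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{As}[Th]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\quad}

\title{Optimal Gaussian Approximation of Deep Networks\\ via Randomization by Hidden Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fully connected neural network with independent random weights has a Gaussian limit as its width $n$ grows. The rate is known to be $1/n$ for Gaussian weights, while for general weights the best bound known to us is $n^{-1/2}$. We determine the rate for general weights with finite moments. With three or more hidden layers (two for ReLU or tanh), the distance over convex sets is $O(1/n)$ for every finite set of inputs, provided that the weights have zero third moment. The weights may be discrete and the biases may be absent. A nonzero third moment adds an explicit term of order $n^{-1/2}$. For ReLU networks with one input and symmetric weights, the exact order of the distance is the depth divided by the width. The proofs treat the last hidden layer as a vector of random coefficients, which smooths the output as in the Klartag--Sodin theorem.
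\end{abstract}

\section{Introduction}

This paper is about the speed at which a randomly initialized neural network becomes Gaussian when its layers get wider. We show that hidden layers provide a randomization which accelerates the convergence. A small example explains the issue. Take a network with the input $x=1$, the ReLU activation, no biases, and independent weights equal to $\pm1$ with probability $1/2$. With one hidden layer of width $n$, its normalized output is
\[
z=\sqrt{\frac2n}\,\sum_{j=1}^n W^{(2)}_j\,1\{W^{(1)}_j=1\}.
\]
This variable has an atom of order $n^{-1/2}$ at zero, so the error of the normal approximation is at least of that order. With Gaussian weights the error would be $O(1/n)$. Networks are often initialized with uniform or discrete weights, and one would like to know whether the faster rate is special to the Gaussian law.

We measure the error by the convex distance
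\[
d_c(\xi,\xi')=\sup_{B\text{ convex, Borel}}|\p(\xi\in B)-\p(\xi'\in B)|.
\]
Taking the supremum over half-lines gives the Kolmogorov distance $d_K$. Taking it over all Borel sets gives the total variation distance $d_{TV}$.

For Gaussian weights, the optimal rate $1/n$ was obtained in \cite{fhmnp,trevisan,cp}. These works use the fact that each layer is exactly Gaussian given the previous one. For general weights this is false, and the best bound we know of is the rate $n^{-1/2}$ of Celli \cite{celli} (see Section~\ref{sec:related}). We close the gap. For deep networks with the usual activations, the rate is $1/n$ when the weights have zero third moment, however singular their law is. Otherwise it is, in general, exactly $n^{-1/2}$. In the example above, a second hidden layer is enough to restore the rate $1/n$.

Our method comes from the theory of weighted sums. Klartag and Sodin \cite{ks} proved that if $\xi_1,\dots,\xi_n$ are i.i.d., centered and of unit variance, and $\theta$ is uniform on the unit sphere, then
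\begin{equation}\label{eq:ks}
\E_\theta\sup_{u\in\R}\Big|\p\Big(\sum_{j=1}^n\theta_j\xi_j\le u\,\Big|\,\theta\Big)-\Phi(u)\Big|\le\frac{C\,\E\xi_1^4}{n}.
\end{equation}
The law of $\xi_1$ may be a lattice law, because generic coefficients destroy the lattice. Ayvazyan and Ulyanov \cite{au} extended this to random vectors. Puchkin and Ulyanov \cite{pu} turned it into a method: they insert random coefficients into a test statistic in order to raise its rate of convergence to $1/n$, up to logarithms.

We carry this idea over to networks, where nothing has to be inserted. The output is already a weighted sum of independent weights, and its coefficients are the activations of the last hidden layer. These coefficients are dependent, possibly discrete, and far from uniform on a sphere, so \eqref{eq:ks} does not apply. But if there is one more layer below them, the central limit theorem makes them generic down to the scale $n^{-1/2}$. This is just enough to smooth the output down to the scale $1/n$.

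Section~\ref{sec:related} defines the model and surveys what is known. Section~\ref{sec:relu} treats ReLU networks with one input, uniformly in the depth (Theorem~\ref{th:relu}). Section~\ref{sec:general} contains the main result, Theorem~\ref{th:main}. Both theorems are proved in Section~\ref{sec:proofs}.

\subsection*{Notation}
We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean norm and inner product of vectors and tensors, and $\|\cdot\|_q$ for the $L_q$ norm of a random variable. The vector of ones is $\one$. The symbol $N_\Gamma$ denotes a vector with law $\N(0,\Gamma)$, and $N$ is a standard normal variable with distribution function $\Phi$. Positive constants $c,C$ may change from line to line and never depend on the widths of the hidden layers.

\section{Related work}\label{sec:related}

\subsection{Networks with Gaussian weights}

Fix inputs $x_1,\dots,x_p\in\R^{n_0}$ and a function $\sigma:\R\to\R$, applied to vectors coordinatewise. The network has $L$ hidden layers of widths $n_1,\dots,n_L$ and $k=n_{L+1}$ outputs. We regard a neuron as the vector in $\R^p$ of its values at the $p$ inputs. Put $h^{(0)}_j=(x_{1j},\dots,x_{pj})$ and, for $0\le l\le L$ and $1\le i\le n_{l+1}$,
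\begin{equation}\label{eq:net}
z_i^{(l+1)}=b_i^{(l+1)}\one+\frac1{\sqrt{n_l}}\sum_{j=1}^{n_l}W^{(l+1)}_{ij}h^{(l)}_j,\qquad h_i^{(l+1)}=\sigma\big(z_i^{(l+1)}\big).
\end{equation}
All weights and biases are independent. The biases have law $\N(0,C_b)$, where $C_b=0$ is allowed. The weights are copies of a variable $W$. Throughout the paper,
\[
\E W=0,\qquad \E W^2=1,\qquad \E|W|^q<\infty\quad\text{for all }q.
\]
Any other variance of the weights can be absorbed into $\sigma$ and the inputs. The output is $z=(z^{(L+1)}_i)_{i\le k}$. We set
\[
\eps=\sum_{l=1}^L\frac1{n_l},\qquad \kappa=\E W^3,\qquad \chi(t)=\E e^{itW}.
\]

The limit is described by a recursion. Let $G^{(1)}$ have the law of $z^{(1)}_1$, which need not be Gaussian because $n_0$ is fixed. For $1\le l\le L$, let
\begin{equation}\label{eq:limit}
A_l=\E\,\sigma(G^{(l)})^{\otimes2},\qquad G^{(l+1)}\sim\N\big(0,\;C_b\one\one^\top+A_l\big).
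\end{equation}
Let $G$ consist of $k$ independent copies of $G^{(L+1)}$. Under mild conditions on $\sigma$, the output $z$ converges in law to $G$ as the widths grow \cite{neal,matthews,hanin23}.

Suppose that $W$ is Gaussian and that all the widths are of order $n$. Basteri and Trevisan \cite{bt} obtained the rate $n^{-1/2}$ in the Wasserstein distance. Favaro, Hanin, Marinucci, Nourdin and Peccati \cite{fhmnp} proved the rate $1/n$ in total variation for one input, with a matching lower bound. For several inputs they proved the rate $n^{-1/2}$ in $d_c$. When the limiting covariance matrices are invertible, the rate $1/n$ for several inputs is due to Trevisan \cite{trevisan} in Wasserstein distances and to Celli and Peccati \cite{cp} in total variation. Expansions of cumulants in powers of $1/n$, and the role of the ratio $L/n$, are studied in \cite{yaida,hanin24}.

\subsection{Networks with general weights}

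\begin{Ex}
The uniform initialization corresponds to $W$ uniform on $[-\sqrt3,\sqrt3]$. Binary and ternary initializations correspond to symmetric laws on two and three points. In all these cases $\kappa=0$.
\end{Ex}

Hanin \cite{hanin23} proved the convergence for general weights, without a rate. Rates for the whole random field appear in \cite{bgrs}. For finitely many inputs, Balasubramanian and Ross \cite{br} obtained a Wasserstein bound whose exponent decays geometrically with the depth. Giovagnini, Kotitsas and Romito \cite{gkr} gave Wasserstein bounds for regular activations by Lindeberg's method. Celli \cite{celli} proved the rate $n^{-1/2}$ for Lipschitz activations, in $d_c$ for several inputs and in $d_{TV}$ for one input. These bounds are explicit and allow a depth of order up to $(\log n)^{1/3}$. A correction of order $1/n$ for one hidden layer and symmetric weights was computed in \cite{antognini}. We are not aware of any bound $o(n^{-1/2})$ in $d_K$, $d_c$ or $d_{TV}$ for deep networks with general weights.

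Such a bound cannot hold without restrictions, even for symmetric weights. The following examples are verified in Appendix~\ref{app}.

\begin{Prop}\label{prop:lattice}
Let $n_0=p=k=1$, $x_1=1$, $C_b=0$, and let $W=\pm1$ with equal probabilities. Then $d_K(z,G)\ge1/(4\sqrt{n_L})$ in each of the following cases:
\begin{itemize}
\item[(a)] $L=1$ and $\sigma(u)=\sqrt2\max(u,0)$;
\item[(b)] $L$ is arbitrary and $\sigma$ takes only the values $\pm1$;
\item[(c)] $L=2$ and $\sigma(u)=\max(1-|u|,0)$.
\end{itemize}
\end{Prop}

\section{ReLU networks with one input}\label{sec:relu}

We begin with a case where the mechanism is easy to see and the dependence on the depth can be found exactly. Let
\begin{equation}\label{eq:relu}
\sigma(u)=\sqrt2\max(u,0),\qquad C_b=0,\qquad p=k=1,\qquad |x_1|^2=n_0 .
\end{equation}
The last condition is only a normalization, since $\sigma$ is homogeneous. If $W$ is symmetric, then $A_l=1$ for all $l$ and $G$ is standard normal.

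\begin{Th}\label{th:relu}
Assume \eqref{eq:relu}, let $W$ be symmetric, and let $L\ge2$. There are constants $c,C>0$, depending only on the law of $W$, such that
\[
d_K(z,N)\le C\sum_{l=1}^L\frac1{n_l},
\]
and, whenever $\sum_l1/n_l\le c$,
\[
d_K(z,N)\ge c\sum_{l=1}^L\frac1{n_l}.
\]
\end{Th}

\begin{Rem}
The upper bound is false for $L=1$ by Proposition~\ref{prop:lattice}(a). In that example the output lies on a lattice of span $\sqrt{2/n_1}$. With a second hidden layer it lies on a lattice of span $2/\sqrt{n_1n_2}$, which is no larger than $\eps$.
\end{Rem}

The proof is given in Section~\ref{sec:proof-relu}. For equal widths we obtain the following statement.

\begin{Co}
Under the conditions of Theorem~\ref{th:relu}, let $n_1=\dots=n_L=n$. Then $d_K(z,N)$ is of exact order $L/n$ for $2\le L\le cn$. In particular, the output is asymptotically normal whenever $L=o(n)$.
\end{Co}

\section{Networks with general activations and several inputs}\label{sec:general}

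We now return to the general model \eqref{eq:net}, with a fixed depth.

\begin{As}\label{as}
The function $\sigma$ is Lipschitz. Its distributional second derivative is a measure $\sigma''$ such that $\sup_{u}|\sigma''|([u,u+1])<\infty$.
\end{As}

This holds whenever $\sigma$ is Lipschitz and, apart from finitely many kinks, has a bounded second derivative. Examples are ReLU, leaky ReLU, ELU, GELU, SiLU, softplus, tanh, the sigmoid and the sine.

We need to describe the effect of the third moment $\kappa$. Let $H_l\subset\R^p$ be the range of $A_l$, and put $T_l=\E\,\sigma(G^{(l)})^{\otimes3}\in H_l^{\otimes3}$. If $f$ is a Borel function of polynomial growth, then $y\mapsto\E f(G^{(l+1)}+y)$ is smooth on $H_l$. All derivatives below are taken along these subspaces. Define matrices $\Delta_l\in H_l^{\otimes2}$ by $\Delta_1=0$ and
\begin{equation}\label{eq:delta}
(\Delta_{l+1})_{aa'}=\frac12\ip{\Delta_l}{\nabla^2g_{aa'}(0)}+\frac{\kappa}{6\sqrt{n_l}}\ip{T_l}{\nabla^3g_{aa'}(0)},
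\end{equation}
where $g_{aa'}(y)=\E\,\sigma(G^{(l+1)}_a+y_a)\,\sigma(G^{(l+1)}_{a'}+y_{a'})$. For a Borel set $B\subset(\R^p)^k$ and $y=(y_1,\dots,y_k)\in H_L^k$, let $g_B(y)=\p(G+y\in B)$. With $\nabla_i$ denoting differentiation in $y_i$, put
\begin{equation}\label{eq:E}
\mathcal E(B)=\sum_{i=1}^k\Big(\frac12\ip{\Delta_L}{\nabla_i^2g_B(0)}+\frac{\kappa}{6\sqrt{n_L}}\ip{T_L}{\nabla_i^3g_B(0)}\Big).
\end{equation}
Thus $\mathcal E=\kappa\sum_{l=1}^Ln_l^{-1/2}M_l$, where the finite signed measures $M_l$ do not depend on the widths. Our main result says that $\mathcal E$ is the only obstacle to the rate $\eps$.

\begin{Th}\label{th:main}
Let Assumption~\ref{as} hold, and let the inputs be arbitrary.
\begin{itemize}
\item[(i)] Suppose that $\sigma$ is not constant and $L\ge2$. If $L=2$, suppose also that $\sigma(0)=0$ or $C_b>0$. Then, for all widths and all convex Borel sets $B$,
\begin{equation}\label{eq:main}
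\big|\p(z\in B)-\p(G\in B)-\mathcal E(B)\big|\le C\sum_{l=1}^L\frac1{n_l}.
\end{equation}
\item[(ii)] If $W$ has a bounded density, then \eqref{eq:main} holds for every $L\ge1$ and all Borel sets $B$.
\end{itemize}
The constant $C$ depends only on $L$, $k$, $\sigma$, $C_b$, the inputs and the law of $W$.
\end{Th}

\begin{Co}\label{co:main}
Under the conditions of Theorem~\ref{th:main}(i) or (ii), the following holds.
\begin{itemize}
\item[(a)] If $\kappa=0$, then $d_c(z,G)\le C\sum_l1/n_l$. In case (ii), the same bound holds for $d_{TV}(z,G)$.
\item[(b)] If $\kappa\ne0$, $T_L\neq0$ and $n_1=\dots=n_L=n$, then $c\,n^{-1/2}\le d_c(z,G)\le C\,n^{-1/2}$ for all large $n$.
\end{itemize}
\end{Co}

\begin{proof}
Part (a) and the upper bound in (b) follow from the form of $\mathcal E$. For the lower bound, choose $e$ with $\ip{T_L}{e^{\otimes3}}\ne0$. The variance $v^2$ of $\ip e{G^{(L+1)}}$ is then positive. For the half-space $B=\{y:\ip e{y_1}\le0\}$ we have $g_B(y)=\Phi(-\ip e{y_1}/v)$. Hence
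\[
\mathcal E(B)=\frac{\kappa\,\ip{T_L}{e^{\otimes3}}}{6v^3\sqrt{2\pi n}},
\]
and the claim follows from \eqref{eq:main}.
\end{proof}

\begin{Rem}
The rate in Corollary~\ref{co:main}(a) is optimal by Theorem~\ref{th:relu}. For ReLU, the condition $T_L\ne0$ holds unless $G^{(L)}$ is almost surely nonpositive. Proposition~\ref{prop:lattice} shows that in part (i) of the theorem one cannot take $L=1$, allow discontinuous activations, or drop the extra condition for $L=2$. No covariance matrix is assumed to be invertible. On the other hand, the constant in \eqref{eq:main} is not explicit, unlike those in \cite{celli}, and Assumption~\ref{as} asks for more than the Lipschitz property.
\end{Rem}

The proof has two parts. First, given the hidden layers, we show that the output admits an Edgeworth expansion with error $O(\eps)$. As in \cite{ks} and \cite{bobkov}, the characteristic function at high frequencies is controlled by averaging over the coefficients. The bound we obtain holds only in a finite range of frequencies; compare the weak Cram\'er condition of \cite{ap}. Second, we average the expansion over the hidden layers. Following \cite{hanin23,fhmnp}, we do this by tracking empirical moments of the activations. They fluctuate by $O(\sqrt\eps)$, so we need their means up to $O(\eps)$. The difficulty is that the second layer may lie on a lattice while $\sigma$ has kinks. Lemma~\ref{lem:sums}(b) deals with this.

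\section{Proofs}\label{sec:proofs}

We first prove two lemmas, and then Theorems~\ref{th:relu} and~\ref{th:main}. We use the Marcinkiewicz--Zygmund inequality in the form $\|\sum_jY_j\|_q^2\le C_q\sum_j\|Y_j\|_q^2$, valid for independent centered $Y_j$ and $q\ge2$. By Burkholder's inequality it also holds for martingale differences.

\subsection{Auxiliary results}

Let $H$ be a Euclidean space of dimension $m\ge1$. Fix an integer $q\ge0$ and a number $\Lambda\ge1$, and put $s=m+q+3$. Let $Y_1,\dots,Y_n$ be independent centered vectors in $H$, and set
\[
S=\frac1{\sqrt n}\sum_jY_j,\qquad\Gamma=\operatorname{Cov}S,\qquad\tau=\frac1n\sum_j\E Y_j^{\otimes3},\qquad\varphi_j(t)=\E e^{i\ip t{Y_j}/\sqrt n}.
\]
Assume that
\begin{equation}\label{eq:cond}
\Gamma\succeq\Lambda^{-1}I,\qquad\frac1n\sum_j\E|Y_j|^s\le\Lambda .
\end{equation}
Let $\Psi$ be the signed measure with Fourier transform
\[
\psi(t)=e^{-\ip{\Gamma t}t/2}\Big(1+\frac{i^3\ip\tau{t^{\otimes3}}}{6\sqrt n}\Big).
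\]
Parts (a) and (c) of the next lemma are of a classical kind \cite{bhrao}. We prove them in the form that we need.

\begin{Lem}\label{lem:sums}
There are $c_0,C>0$, depending only on $m,q,\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] If $f$ is locally Lipschitz, $|f(0)|\le K$ and $|\nabla f(y)|\le K(1+|y|)^q$ a.e., then
\[
|\E f(S)-\E f(N_\Gamma)|\le CK/\sqrt n .
\]
\item[(b)] Let $\sigma$ satisfy Assumption~\ref{as}, and let $f(y)=\sigma(b+\ip ey)\,\sigma(b+\ip{e'}y)$ with $b\in\R$ and $e,e'\in H$. Then
\[
\Big|\E f(S)-\int f\,d\Psi\Big|\le C'(1+b^2)/n,
\]
where $C'$ depends only on $m,q,\Lambda,\sigma,e,e'$.
\item[(c)] For $R\in[c_0\sqrt n,\infty]$, put
\[
J(R)=\sum_{I\subset\{1,\dots,n\},\,|I|\le s}\ \int_{c_0\sqrt n\le|t|\le R}\ \prod_{j\notin I}|\varphi_j(t)|\,dt .
\]
Then $|\p(S\in B)-\Psi(B)|\le C\,(1/n+J(R)+1/R)$ for all convex Borel sets $B$. For $R=\infty$ this holds for all Borel sets.
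\end{itemize}
\end{Lem}

\begin{proof}
{\it Low frequencies.} Let $\varphi=\prod_j\varphi_j$. We claim that, for a suitable $c_0$,
\begin{equation}\label{eq:low}
|\partial^\alpha(\varphi-\psi)(t)|\le Cn^{-1}e^{-c|t|^2}\qquad\text{if }|t|\le c_0\sqrt n,\ |\alpha|\le s .
\end{equation}
Put $u_j=n^{-1/2}(\E|Y_j|^s)^{1/s}$. By \eqref{eq:cond}, $u_j\le C$ and $\sum_ju_j^r\le Cn^{1-r/2}$ for $r=2,3,4$. Define functions of $t$ by
\[
a_j=\frac{\E\ip t{Y_j}^2}n,\qquad\gamma_j=e^{-a_j/2},\qquad d_j=\varphi_j-\gamma_j,\qquad\beta_j=\frac{i^3\E\ip t{Y_j}^3}{6n^{3/2}} .
\]
For $\lambda\in[0,1]$, the function $\pi_j=\gamma_j+\lambda d_j$ is the characteristic function of a centered law. This law has the covariance of $Y_j/\sqrt n$, and its $r$-th absolute moment is at most $Cu_j^r$ for $r\le s$. Symmetrization and Taylor's formula give
\[
|\pi_j(t)|^2\le\exp(-a_j+Cu_j^3|t|^3).
\]
Each exponent is bounded below by a constant, since $a_j\le u_j^2|t|^2$. Their sum is at most $-|t|^2/(2\Lambda)$ if $|t|\le c_0\sqrt n$ and $c_0$ is small. So in this range any product of all but at most $s+2$ of the $|\pi_j|$ is bounded by $Ce^{-c|t|^2}$. The derivatives of $\pi_j$ of orders $1,\dots,s$ are bounded by $Cu_j^2(1+|t|)$, and $\sum_ju_j^2\le C$. Leibniz's rule therefore yields
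\begin{equation}\label{eq:prod}
\Big|\partial^\alpha\prod_{j\notin I}\pi_j(t)\Big|\le Ce^{-c|t|^2}\qquad\text{if }|t|\le c_0\sqrt n,\ |I|\le2,\ |\alpha|\le s .
\end{equation}
By Taylor's formula, for $|\alpha|\le s$,
\[
|\partial^\alpha d_j|\le Cu_j^3(1+|t|)^3,\qquad
|\partial^\alpha(d_j-\beta_j)|+|\partial^\alpha(\beta_j(1-\gamma_j))|\le Cu_j^4(1+|t|)^5 .
\]
Expanding $\prod_j\pi_j$ in $\lambda$, we get
\[
\varphi-\psi=\sum_j\big(d_j-\beta_j+\beta_j(1-\gamma_j)\big)\prod_{r\ne j}\gamma_r+\int_0^1(1-\lambda)\sum_{j\ne j'}d_jd_{j'}\prod_{r\ne j,j'}\pi_r\,d\lambda .
\]
Since $\sum_ju_j^4+(\sum_ju_j^3)^2\le C/n$, the claim \eqref{eq:low} follows from \eqref{eq:prod}.

{\it Smoothing.} Fix a symmetric random vector $\vartheta$ in $H$, independent of $S$, with a Schwartz density and a characteristic function supported in the unit ball. Choose $\rho$ with $\p(|\vartheta|\le\rho)\ge3/4$. Let $\Psi_R$ be the convolution of $\Psi$ with the law of $\vartheta/R$.

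Every derivative of $\varphi_j$ of order at most $s$ is bounded by $C$. Hence the integral of $|\partial^\alpha\varphi|$ over $c_0\sqrt n\le|t|\le R$ is at most $CJ(R)$. The integral of $|\partial^\alpha\psi|$ over this region is at most $C/n$. By \eqref{eq:low} and Fourier inversion, the signed measure $\operatorname{Law}(S+\vartheta/R)-\Psi_R$ has a density bounded in absolute value by
\begin{equation}\label{eq:dens}
C\,(1/n+J(R))\,(1+|y|)^{-s}.
\end{equation}
This includes the case $R=\infty$, $J(\infty)<\infty$, where there is no smoothing.

{\it Proof of (c).} Integrating \eqref{eq:dens} settles the case $R=\infty$. For finite $R$ we use the smoothing inequality \cite[Section 11]{bhrao}:
\[
\sup_B|\p(S\in B)-\Psi(B)|\le C\,\|\operatorname{Law}(S+\vartheta/R)-\Psi_R\|_{TV}+C\sup_B|\Psi|\big((\partial B)^{2\rho/R}\big).
\]
Here both suprema are over convex Borel sets, and $(\partial B)^r$ is the $r$-neighborhood of the boundary. The measure $|\Psi|$ is dominated by a multiple of a fixed nondegenerate Gaussian law. Such a law gives mass at most $Cr$ to $(\partial B)^r$ for every convex $B$ \cite[Section 3]{bhrao}. This proves (c).

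{\it Proof of (a).} From now on $R=c_0\sqrt n$, so that $J(R)=0$. Replacing $S$ by $S+\vartheta/R$ changes $\E f(S)$ by at most $CK/R$. Passing to $\Psi_R$ costs $CK/n$ by \eqref{eq:dens}. Passing from $\Psi_R$ to $\Psi$, and then to the law of $N_\Gamma$, costs $CK/\sqrt n$.

{\it Proof of (b).} By \eqref{eq:dens}, $\E f(S+\vartheta/R)$ differs from $\int f\,d\Psi_R$ by at most $C(1+b^2)/n$. The same bound holds for $\int f\,d(\Psi_R-\Psi)$, because $\vartheta$ is centered and $\Psi$ has a smooth, rapidly decaying density. As $\vartheta$ is symmetric, it remains to prove that, for every $v\in H$,
\begin{equation}\label{eq:second}
\E|f(S+v)+f(S-v)-2f(S)|\le C(1+|b|)\,|v|\,(|v|+1/R).
\end{equation}
Put $\nu_r(u)=|\sigma''|([u-r,u+r])$. We have $|\sigma(u+r)+\sigma(u-r)-2\sigma(u)|\le r\,\nu_r(u)$. Expand the second difference of the product $f$. The products of two first differences are $O(|v|^2)$. The other two terms are bounded by
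\[
C(1+|b|)(1+|S|)\;r\,\nu_r(b+\ip eS),\qquad r=|\ip ev|,
\]
and by the same expression with $e'$ in place of $e$. We may assume that $e\ne0$.

By \eqref{eq:dens}, the vector $S'=S+\vartheta/R$ has a density at most $C(1+|y|)^{-s}$. Restricting to the event $|\vartheta|\le\rho$ and putting $r'=r+\rho|e|/R$, we obtain
\[
\E(1+|S|)\,\nu_r(b+\ip eS)\le C\,\E(1+|S'|)\,\nu_{r'}(b+\ip e{S'})\le C\int_\R\frac{\nu_{r'}(b+u)}{(1+|u|)^2}\,du\le Cr'.
\]
The last inequality holds because, by Assumption~\ref{as}, the integral of $\nu_{r'}$ over any unit interval is at most $Cr'$. This gives \eqref{eq:second}.
\end{proof}

We will also need the dependence of $\Psi$ on $\Gamma$. Let $A$ be positive definite on $H$, let $|f(y)|\le(1+|y|)^r$ for some $r$, and put $g(y)=\E f(N_A+y)$. Differentiating the Gaussian density with respect to its covariance shows that, for $\Gamma$ in a small neighborhood of $A$,
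\begin{equation}\label{eq:heat}
\begin{gathered}
|\E f(N_\Gamma)-g(0)|\le C|\Gamma-A|,\\
\int f\,d\Psi=g(0)+\frac12\ip{\Gamma-A}{\nabla^2g(0)}+\frac{\ip\tau{\nabla^3g(0)}}{6\sqrt n}+O\Big(|\Gamma-A|^2+\frac1n\Big).
\end{gathered}
\end{equation}
The constants depend only on $A$, $r$ and $\Lambda$.

The second lemma shows that a Lipschitz image of a Gaussian vector provides generic coefficients.

\begin{Lem}\label{lem:cramer}
Let $Z$ be a centered Gaussian vector whose support is a linear space $E$. Let $u:E\to H$ be a Lipschitz map such that $\ip e{u(\cdot)}$ is nonconstant for every unit vector $e\in H$. Then, for every $a>0$,
\[
\sup_{w\in H,\,|w|\ge a}\E\,|\chi(\ip w{u(Z)})|<1 .
\]
\end{Lem}

\begin{proof}
We first show that $\varrho=\sup_{|w|\ge a}|\E e^{i\ip w{u(Z)}}|<1$. Otherwise there are numbers $r_j\ge a$, unit vectors $e_j\to e$ and phases $\alpha_j$ such that the functions $f_j=\exp(ir_j\ip{e_j}u-i\alpha_j)$ satisfy $\E f_j(Z)\to1$. Then $\E|f_j(Z)-1|^2\to0$, so $f_j\to1$ in $L^1_{\rm loc}(E)$. The functions $(f_j-1)/(ir_j)$ tend to zero in $L^1_{\rm loc}(E)$. Their gradients $f_j\nabla\ip{e_j}u$ tend to $\nabla\ip eu$ in the same sense. Hence $\nabla\ip eu=0$ a.e., which is a contradiction.

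Let $W'$ be an independent copy of $W$. Since $\E(W-W')^2=2$, the event $|W-W'|\ge1$ has positive probability. For $|w|\ge a$,
\[
\E|\chi(\ip w{u(Z)})|^2=\E e^{i(W-W')\ip w{u(Z)}}\le1-(1-\varrho)\,\p(|W-W'|\ge1).\qedhere
\]
\end{proof}

Below, $\F_l$ is the $\sigma$-field generated by the weights and biases of the first $l$ layers. Given $\F_{l-1}$, the neurons of layer $l$ are i.i.d. We may assume that $\eps$ is smaller than any fixed constant, since the upper bounds are trivial otherwise.

\subsection{Proof of Theorem~\ref{th:relu}}\label{sec:proof-relu}

In this subsection the constants depend only on the law of $W$.

\step1 We start with the martingale structure of the layer norms, which is well known for ReLU networks (see \cite{hn}). Put $V_l=n_l^{-1}\sum_j(h_j^{(l)})^2$, so that $V_0=1$. Write $z^{(l)}_j=\sqrt{V_{l-1}}\,\xi^{(l)}_j$. On the event $V_{l-1}=0$, take the $\xi_j^{(l)}$ to be independent standard normal variables and include them in $\F_l$.

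Given $\F_{l-1}$, the $\xi^{(l)}_j$ are i.i.d., symmetric and of unit variance. Each of their moments is bounded by a constant, by the Marcinkiewicz--Zygmund inequality. We have
\[
V_l=V_{l-1}(1+\zeta_l),\qquad\zeta_l=\frac1{n_l}\sum_j\big(\sigma(\xi_j^{(l)})^2-1\big).
\]
Let $\mu_l=\E[(\xi_1^{(l)})^4\mid\F_{l-1}]\ge1$. By symmetry,
\[
\E[\zeta_l\mid\F_{l-1}]=0,\qquad\E[\zeta_l^2\mid\F_{l-1}]=\frac{2\mu_l-1}{n_l},\qquad\E[\zeta_l^4\mid\F_{l-1}]\le\frac C{n_l^2}.
\]
Hence $(V_l)$ is a martingale, and $\E V_l^4\le\prod_r(1+C/n_r)\le C$. Burkholder's inequality and the bound $\E V_l^2\ge1$ give
\begin{equation}\label{eq:V}
\E(V_l-1)^4\le C\eps^2,\qquad\E(V_l-1)^2\ge\sum_{r=1}^l\frac1{n_r}.
\end{equation}

Put $V=V_{L-1}$, and let $\Omega\in\F_{L-1}$ be the event on which
\[
|V_{L-2}-1|\le\frac12,\qquad|\zeta_{L-1}|\le\frac12,\qquad\frac1{n_{L-1}}\sum_j\sigma(\xi^{(L-1)}_j)^4\le C_1 .
\]
If $C_1$ is large enough, Markov's inequality for fourth moments gives $\p(\Omega^c)\le C\eps^2$. On $\Omega$,
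\begin{equation}\label{eq:omega}
\frac14\le V\le\frac94,\qquad\frac1{n_{L-1}}\sum_j\Big(\frac{h_j^{(L-1)}}{\sqrt V}\Big)^4\le4C_1 .
\end{equation}
Finally, with $n=n_L$,
\[
z=\sqrt V\,S,\qquad S=\frac1{\sqrt n}\sum_{j=1}^nY_j,\qquad Y_j=W^{(L+1)}_{1j}\sigma(\xi_j^{(L)}).
\]
Given $\F_{L-1}$, the $Y_j$ are i.i.d.\ and symmetric, with unit variance and bounded moments.

\step2 We prove the upper bound. Work conditionally on $\F_{L-1}$, on the event $\Omega$. We apply Lemma~\ref{lem:sums}(c) to $S$ with $m=1$, $q=0$ and $s=4$. Let $c_0$ be the corresponding constant. By Lemma~\ref{lem:cramer}, there is $\eta>0$ such that $\E|\chi(w\sigma(N))|\le1-2\eta$ for $|w|\ge c_0$.

The variable $\xi_1^{(L)}$ is itself a normalized sum of $n_{L-1}$ independent terms, and these satisfy \eqref{eq:cond} by \eqref{eq:omega}. The function $y\mapsto|\chi(w\sigma(y))|$ is bounded by one and has Lipschitz constant at most $\sqrt2|w|$. Lemma~\ref{lem:sums}(a) gives
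\[
\E\big[|\chi(w\sigma(\xi_1^{(L)}))|\bigm|\F_{L-1}\big]\le1-2\eta+\frac{C(1+|w|)}{\sqrt{n_{L-1}}}\le1-\eta
\]
for $c_0\le|w|\le c_1\sqrt{n_{L-1}}$, provided that $c_1$ and $\eps$ are small.

Put $R=c_1\sqrt{n\min(n,n_{L-1})}$. Then $|\varphi_j(t)|\le1-\eta$ for $c_0\sqrt n\le|t|\le R$. Therefore $J(R)\le Cn^5(1-\eta)^{n-4}\le C/n$, while $1/R\le C\eps$. Since $\Psi$ is the standard normal law here, we obtain
\[
\sup_u\big|\p(z\le u\mid\F_{L-1})-\Phi(u/\sqrt V)\big|\le C\eps\qquad\text{on }\Omega .
\]
The first two derivatives of $v\mapsto\Phi(u/\sqrt v)$ are bounded on $[1/4,9/4]$, uniformly in $u$. Expand this function at $v=1$ and take the expectation over $\Omega$. The linear term contributes $O(\eps)$, because $\E V=1$ and $\E[|V-1|;\Omega^c]\le C\eps^{3/2}$. The remainder contributes $O(\eps)$ by \eqref{eq:V}. This proves the upper bound.

\step3 We prove the lower bound. Let $f(u)=e^{-u^2/2}$. Its total variation equals $2$, so $|\E f(z)-\E f(N)|\le2d_K(z,N)$. Put $F(v)=\E f(\sqrt vN)=(1+v)^{-1/2}$. The heat equation gives $\E f^{(4)}(\sqrt vN)=4F''(v)=3(1+v)^{-5/2}$.

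Conditionally on $\F_{L-1}$, replace the $Y_j$ one at a time by standard normal variables. Their moments of orders $1,2,3,5$ agree, and $\E[Y_j^4\mid\F_{L-1}]=2\mu_L\E W^4$. So each replacement changes the expectation of $f(\sqrt VS)$ by
\[
\frac{(2\mu_L\E W^4-3)V^2}{24n^2}\,\E\big[f^{(4)}(\sqrt VS')\bigm|\F_{L-1}\big]+O(V^3n^{-3}),
\]
where $S'$ is the hybrid sum of the other $n-1$ terms. The same replacement argument, applied to $f^{(4)}$, shows that the last expectation is $4F''(V)+O((1+V^2)/n)$. Summing and using $\E V^4\le C$, we get
\begin{equation}\label{eq:lower}
\E f(z)-\E f(N)=\big(\E F(V)-F(1)\big)+\E\,\frac{(2\mu_L\E W^4-3)V^2}{8n(1+V)^{5/2}}+O(\eps^2).
\end{equation}

The function $F$ is convex, $F''\ge c$ on $[0,2]$, and $\E V=1$. By \eqref{eq:V},
\[
\E F(V)-F(1)\ge c\big(\E(V-1)^2-\E(V-1)^4\big)\ge c\sum_{l<L}\frac1{n_l}-C\eps^2 .
\]
On $\Omega$, the bound \eqref{eq:omega} gives
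\[
\mu_L=3+(\E W^4-3)\sum_j\frac{(h_j^{(L-1)})^4}{n_{L-1}^2V^2}\ge3-C\eps\ge\frac52 .
\]
As $\E W^4\ge1$, the fraction in \eqref{eq:lower} is at least $c/n$ on $\Omega$. It is at least $-C/n$ everywhere. Thus the right side of \eqref{eq:lower} is at least $c\eps-C\eps^2$, and the lower bound follows. \qed

\subsection{Proof of Theorem~\ref{th:main}}

\step1 We locate the supports of the neurons. Since $\sigma$ is continuous, $H_l$ is the linear span of $\sigma(\operatorname{supp}G^{(l)})$. The support of $G^{(l+1)}$ is $H_l$ if $C_b=0$, and $H_l+\R\one$ if $C_b>0$. Induction in \eqref{eq:net} shows that, almost surely,
\[
z_j^{(l)}\in\operatorname{supp}G^{(l)},\qquad h_j^{(l)}\in H_l .
\]
We can therefore apply Lemma~\ref{lem:sums} inside $H_l$, where $A_l$ is positive definite. If $H_l=\{0\}$, the sum in \eqref{eq:net} vanishes and every approximation of it below is exact. Also, the Marcinkiewicz--Zygmund inequality and the linear growth of $\sigma$ show, by induction, that each moment of $z_j^{(l)}$ is bounded uniformly in the widths.

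\step2 Next we show that empirical averages over a layer concentrate. Put
\[
\widehat A_l=\frac1{n_l}\sum_j(h_j^{(l)})^{\otimes2},\qquad\widehat T_l=\frac1{n_l}\sum_j(h_j^{(l)})^{\otimes3}.
\]
For an exponent $s$ and a number $\delta>0$, let $\Omega_l\in\F_l$ be the event on which
\[
|\widehat A_l-A_l|\le\delta,\qquad\frac1{n_l}\sum_j|h_j^{(l)}|^s\le\E|\sigma(G^{(l)})|^s+1 .
\]
In each use, $s$ is the exponent required by Lemma~\ref{lem:sums}, and $\delta$ is a small constant. On $\Omega_l$ and given $\F_l$, the vectors $Y_j=W_{1j}^{(l+1)}h_j^{(l)}$ satisfy \eqref{eq:cond} in $H_l$ with a constant $\Lambda$. They have $\Gamma=\widehat A_l$ and $\tau=\kappa\widehat T_l$.

\begin{Lem}\label{lem:conc}
Let $f:\R^p\to\R$ be locally Lipschitz with a gradient of polynomial growth. For $1\le l\le L$ and $r\ge2$,
\[
\Big\|\frac1{n_l}\sum_jf(z_j^{(l)})-\E f(G^{(l)})\Big\|_r\le C_{f,r}\sqrt\eps .
\]
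In particular, $\|\widehat A_l-A_l\|_r+\|\widehat T_l-T_l\|_r\le C_r\sqrt\eps$ and $\p(\Omega_l^c)\le C_{r,s,\delta}\,\eps^r$.
\end{Lem}

\begin{proof}
The second assertion follows from the first, applied to products of coordinates of $\sigma$ and to $|\sigma|^s$, and from Markov's inequality. We prove the first by induction on $l$. For $l=1$ the terms are i.i.d.\ with mean $\E f(G^{(1)})$, and the claim is the Marcinkiewicz--Zygmund inequality.

Suppose that the claim holds for $l$. The same inequality, applied given $\F_l$, shows that the average over layer $l+1$ is within $C/\sqrt{n_{l+1}}$ of $X=\E[f(z_1^{(l+1)})\mid\F_l]$ in $L_r$. On $\Omega_l$, apply Lemma~\ref{lem:sums}(a) and \eqref{eq:heat} to $y\mapsto f(b\one+y)$, and integrate over the bias $b$. This gives
\[
|X-\E f(G^{(l+1)})|\le C\big(n_l^{-1/2}+|\widehat A_l-A_l|\big).
\]
By the Cauchy--Schwarz inequality, the complement of $\Omega_l$ contributes at most $C\,\p(\Omega_l^c)^{1/(2r)}\le C\sqrt\eps$ to the $L_r$ norm.
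\end{proof}

\step3 We now find the mean of $\widehat A_l$ with a higher precision.

\begin{Lem}\label{lem:mean}
For $1\le l\le L$, we have $|\E\widehat A_l-A_l-\Delta_l|\le C\eps$.
\end{Lem}

\begin{proof}
For $l=1$ the left side is zero. Suppose that the bound holds for $l$. Fix $a,a'\le p$, and let $g_{aa'}$ be as in \eqref{eq:delta}. Define $r_l$ by
\[
\E\big[(\widehat A_{l+1})_{aa'}\bigm|\F_l\big]=(A_{l+1})_{aa'}+\frac12\ip{\widehat A_l-A_l}{\nabla^2g_{aa'}(0)}+\frac{\kappa\,\ip{T_l}{\nabla^3g_{aa'}(0)}}{6\sqrt{n_l}}+r_l .
\]
On $\Omega_l$, apply Lemma~\ref{lem:sums}(b) and \eqref{eq:heat}, with $e,e'$ the projections of the $a$-th and $a'$-th coordinate vectors onto $H_l$. Integrating over the bias, and using $n_l^{-1/2}|\widehat T_l-T_l|\le n_l^{-1}+|\widehat T_l-T_l|^2$, we get
\[
|r_l|\le C\big(n_l^{-1}+|\widehat A_l-A_l|^2+|\widehat T_l-T_l|^2\big)\qquad\text{on }\Omega_l .
\]
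Moreover, $\|r_l\|_2\le C$ and $\p(\Omega_l^c)\le C\eps^2$. Lemma~\ref{lem:conc} gives $\E|r_l|\le C\eps$. Taking expectations and using the induction hypothesis, we recover the recursion \eqref{eq:delta} up to $O(\eps)$.
\end{proof}

\step4 We turn to the output. Write $n=n_L$ and $h_j=h_j^{(L)}$. Given $\F_L$, the output is the sum of the vector of biases and
\[
S=\frac1{\sqrt n}\sum_{j=1}^nY_j,\qquad Y_j=\big(W^{(L+1)}_{ij}h_j\big)_{i\le k}\in H=H_L^k .
\]
The covariance $\Gamma$ and the tensor $\tau$ are block diagonal, with $k$ blocks equal to $\widehat A_L$ and $\kappa\widehat T_L$ respectively. For $t=(t_1,\dots,t_k)\in H$,
\[
\varphi_j(t)=\prod_{i=1}^k\chi\big(\ip{t_i}{h_j}/\sqrt n\big).
\]
Fix $\Omega_L$ so that Lemma~\ref{lem:sums} applies on it with $q=0$. This fixes $s$ and $c_0$. The quantity $J(R)$ is now random, and the next lemma bounds it.

\begin{Lem}\label{lem:high}
Under the conditions of Theorem~\ref{th:main}(i), there are $R\ge c/\eps$ and an event $\Omega'$ such that $\p(\Omega')\ge1-C\eps^2$ and $\E[J(R);\Omega']\le C/n$. Under the conditions of Theorem~\ref{th:main}(ii), the same holds with $R=\infty$.
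\end{Lem}

\begin{proof}
{\it Case (i).} Since $L\ge2$, the vector $G^{(L)}$ is Gaussian. Let $E$ be its support. We check that Lemma~\ref{lem:cramer} applies to $\sigma:E\to H_L$.

Suppose that $\ip e{\sigma(\cdot)}$ is constant on $E$ for a unit vector $e\in H_L$. The constant is not zero, because $\sigma(E)$ spans $H_L$. Evaluating at the origin gives $\sigma(0)\ip e\one\ne0$. By the assumptions, either $C_b>0$ or $L\ge3$. In the first case $\one\in E$. In the second case $0\in\operatorname{supp}G^{(L-1)}$, so $\sigma(0)\one\in H_{L-1}\subset E$, and again $\one\in E$. But then $\ip e{\sigma(u\one)}=\sigma(u)\ip e\one$ is constant in $u\in\R$, although $\sigma$ is not. This is a contradiction.

Hence there is $\eta>0$ such that $\E|\chi(\ip w{\sigma(G^{(L)})})|\le1-2\eta$ for all $w\in H_L$ with $|w|\ge c_0/\sqrt k$. The function $y\mapsto|\chi(\ip w{\sigma(b\one+y)})|$ is bounded by one and has Lipschitz constant at most $C|w|$. Apply Lemma~\ref{lem:sums}(a) and the first line of \eqref{eq:heat} to it, in the space $H_{L-1}$, and integrate over $b$. On $\Omega'=\Omega_{L-1}$ we obtain, for $c_0/\sqrt k\le|w|\le c_1\sqrt{n_{L-1}}$,
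\[
\E\big[|\chi(\ip w{h_1})|\bigm|\F_{L-1}\big]\le1-2\eta+C\delta+\frac{C(1+|w|)}{\sqrt{n_{L-1}}}\le1-\eta .
\]
The last inequality holds if $c_1$, $\eps$ and the constant $\delta$ in $\Omega_{L-1}$ are small enough.

Put $R=c_1\sqrt{n\min(n,n_{L-1})}\ge c_1/\eps$. If $c_0\sqrt n\le|t|\le R$, take $w=t_i/\sqrt n$, where $t_i$ is the longest block of $t$. Then $w$ lies in the range above, and $|\varphi_j(t)|\le|\chi(\ip w{h_j})|$. The vectors $h_j$ are i.i.d.\ given $\F_{L-1}$. Therefore, on $\Omega'$,
\[
\E[J(R)\mid\F_{L-1}]\le Cn^sR^{\dim H}(1-\eta)^{n-s}\le C/n .
\]

{\it Case (ii).} Take $\Omega'=\Omega_L$. On this event, $\widehat A_L\succeq\lambda I$ on $H_L$ for a constant $\lambda>0$, and $n^{-1}\sum_j|h_j|^4\le C$. Discard the vectors with $|h_j|>C_2$, together with any $c_2n$ further vectors. If $C_2$ is large and $c_2$ is small, the discarded vectors contribute at most $\lambda/2$ to $n^{-1}\sum_j|h_j|^2$. So for every unit $e\in H_L$, some remaining vector satisfies $\ip e{h_j}^2\ge\lambda/2$.

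We can thus select a basis of $H_L$ in which each vector has norm at most $C_2$ and lies at distance at least $\sqrt{\lambda/2}$ from the span of its predecessors. Repeating this, we find at least $cn$ disjoint index sets $D$ such that $(h_j)_{j\in D}$ is a basis whose matrix and inverse matrix are bounded by constants.

Put $\Pi_D=\prod_{j\in D}|\varphi_j|$. As $W$ has a bounded density, $\chi\in L^2(\R)$ and $\sup_{|u|\ge a}|\chi(u)|<1$ for every $a>0$. It follows that
\[
\int_H\Pi_D^2\,dt\le Cn^{\dim H/2},\qquad\Pi_D(t)\le1-c\quad\text{for }|t|\ge c_0\sqrt n .
\]
A set $I$ with $|I|\le s$ meets at most $s$ of the sets $D$. Apply the Cauchy--Schwarz inequality to two of the remaining factors $\Pi_D$, and the pointwise bound to the others. This gives $J(\infty)\le Cn^{s+\dim H/2}(1-c)^{cn-s-2}\le C/n$.
\end{proof}

\step5 It remains to average over the hidden layers. Let $B$ be a convex Borel set in case (i), or any Borel set in case (ii). Define $r_B$ by
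\[
\p(z\in B\mid\F_L)=\p(G\in B)+\sum_{i=1}^k\Big(\frac12\ip{\widehat A_L-A_L}{\nabla_i^2g_B(0)}+\frac{\kappa\,\ip{T_L}{\nabla_i^3g_B(0)}}{6\sqrt n}\Big)+r_B .
\]
For each value of the output biases, the event $z\in B$ says that $S$ belongs to a translate of $B$ intersected with $H$. This set is convex if $B$ is. Apply Lemma~\ref{lem:sums}(c) and \eqref{eq:heat} to it, and integrate over the biases. On $\Omega_L$ we get
\[
|r_B|\le C\Big(\frac1n+J(R)+\frac1R+|\widehat A_L-A_L|^2+|\widehat T_L-T_L|^2\Big).
\]
The derivatives of $g_B$ at zero are bounded uniformly in $B$, so $|r_B|\le C(1+|\widehat A_L-A_L|)$ everywhere. The complement of $\Omega_L\cap\Omega'$ has probability at most $C\eps^2$. Lemmas~\ref{lem:conc} and~\ref{lem:high} now give $\E|r_B|\le C\eps$, uniformly in $B$. Finally, take expectations in the definition of $r_B$. By Lemma~\ref{lem:mean}, the sum over $i$ has mean $\mathcal E(B)+O(\eps)$. This proves \eqref{eq:main}. \qed

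\appendix
\section{Proof of Proposition~\ref{prop:lattice}}\label{app}

In all three cases $G$ is standard normal. It is enough to find an atom of $z$ of mass at least $1/(2\sqrt{n_L})$, since $d_K(z,G)$ is at least half the mass of any atom. We use the inequality $\binom{2r}r4^{-r}\ge1/(2\sqrt r)$ for $r\ge1$.

In case (a), $z=\sqrt{2/n_1}\sum_jU_j$, where the $U_j$ are independent and take the values $-1,0,1$ with probabilities $1/4,1/2,1/4$. Thus $\p(z=0)=\binom{2n_1}{n_1}4^{-n_1}$.

In case (b), every $h_j^{(L)}$ equals $\pm1$. In case (c), $h^{(1)}_j=\sigma(\pm1)=0$, so $z_j^{(2)}=0$ and $h_j^{(2)}=1$. In both cases $z$ is a normalized sum of $n_L$ independent signs. Its largest atom has mass $\binom{2r}r4^{-r}$ with $r=\lceil n_L/2\rceil\le n_L$. \qed

\end{document}
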